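\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lab}{\operatorname{Lab}}
\title{Random Vineyard Modules Cannot Be Approximately Decomposed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A vineyard module records the persistent homology of a time-varying function together with the maps between different times. Its decomposition into indecomposables is unstable, and the natural remedy is to look for a nearby module with small summands. We show that this remedy fails for noise in the plane. Give the vertices of a triangulated square grid of side $2n$ independent, identically distributed Lipschitz paths. Assume only that their values have no atoms and that the set of vertices below the median changes over time. Then there are $\eps,c>0$, independent of $n$, such that with probability tending to one \emph{every} module that is $\eps$-interleaved with the vineyard module has an indecomposable summand of dimension at least $cn^2$ at a single parameter. This holds in homological degrees $0$ and $1$, over every field, and for arbitrarily short time intervals. It includes the $2$-parameter persistent homology of two-channel noise images. For the straight-line homotopy between two uniform noise images, run for a short time $T$, we locate the transition from logarithmic summands to a stable giant summand at height $1/2-T/8+o(T)$.
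\end{abstract}
\maketitle

\section{Introduction}

Vineyards \cite{CEM} follow the persistence diagram of a function as the function changes, and are a standard summary of time-varying data. A vineyard falls apart into vines, and one would like to read each vine as a separate feature. Turner \cite{Tu} made this an algebraic question. She keeps the interleaving maps between different times, calls the result a \textbf{vineyard module}, and shows that two vines can be tied into one indecomposable summand. She asks how the vines are distributed among the summands, and what happens for random input. After a rotation of the parameter plane these are questions about $2$-parameter persistence. There the hope, which guides the design of decomposition algorithms \cite{DJK}, is that data mostly produces small summands.

This hope has two versions. An \textbf{exact decomposition} splits the module itself. An \textbf{approximate decomposition} splits some other module at small interleaving distance. The difference matters. Bauer and Scoccola \cite{BS} proved that an arbitrarily small perturbation can make any finitely presented $2$-parameter module indecomposable. A large summand might therefore be an accident that another small perturbation removes. Bjerkevik \cite{Bj} has built a stability theory for approximate decompositions for this reason.

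We prove that approximate decomposition fails for the simplest random input in the plane, namely independent noise on a triangulated grid. There is a fixed $\eps>0$ such that, with high probability, every module $\eps$-interleaved with the persistent homology has an indecomposable summand whose dimension is proportional to the number of vertices (Theorem \ref{thm:main}). This is the largest possible order. The law of the noise is essentially arbitrary, provided that its median sublevel set moves. In particular the result holds for two-channel Gaussian images with any correlation strictly between $-1$ and $1$ (Corollary \ref{cor:two}). With one channel, all summands have dimension at most one. Any simplification with interleaving error at most $\eps$, such as rounding to a fine grid or passing to a refinement in the sense of \cite{Bj}, must keep a giant summand.

We also find where the giant summand appears. For the straight-line homotopy between two uniform noise images over a short time $T$, the summands have logarithmic size if heights are cut off below $1/2-T/8+o(T)$. If they are cut off above it, there is a stable giant summand (Theorem \ref{thm:threshold}).

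The closest earlier work is by Alonso, Kerber and Skraba \cite{AKS}, who show that many bifiltrations of random point sets are not interval decomposable with high probability. Our result differs in three ways. First, they find a fixed local configuration, which forces a summand of dimension at least two, whereas our summand extends across the sample. Second, we control a neighbourhood of the module whose radius does not shrink as the sample grows. Third, they treat point sets in every dimension, whereas we need a planar lattice. Buchet and Escolar \cite{BE} construct arbitrarily large indecomposables with stable geometric realisations, but these are designed examples. In the other direction, Alonso and Kerber \cite{AK} show that many summands of certain random modules are intervals.

The proof combines several known ideas. Two sublevel sets at nearby times can both be subcritical while their union percolates. Their clusters then overlap in a network, which we control with the near-critical theory of Kesten \cite{Ke} and of Garban, Pete and Schramm \cite{GPS2,GPS3}. Our volume estimate follows the method of J\'arai \cite{Ja}. We label the overlaps by rare, very low vertices, using the noise sensitivity theorem of Schramm and Steif \cite{SS}. A non-zero matrix entry of an endomorphism then forces the labels near one vertex to be copied near another. This is in the spirit of Crawley-Boevey's description of maps between tree modules \cite{CB}. The main difficulty is that copying can stop at defects, and defects have positive density. We overcome it with a planar exploration and a counting argument, part of which is a greedy lattice animal bound as in \cite{CGGK}.

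Section \ref{sec:model} defines the model and states the main theorem. Section \ref{sec:entries} reduces it to a statement about matrix entries. Sections \ref{sec:near} and \ref{sec:labels} construct the network and its labels, and Section \ref{sec:blocks} transports matrix entries along it. We prove the main theorem in Section \ref{sec:giant}, treat the straight-line homotopy in Section \ref{sec:line}, and end with open questions. Propositions and theorems are proved where they arise. The lemmas are proved in the appendices.

\subsection*{AI statement}
The results and text of this paper were produced by an AI system.

\section{Random vineyard modules}\label{sec:model}

We use the poset description from \cite[Section 3]{Tu}, without the genericity assumptions made there.

\begin{definition}
Let $J\subset\R$ be an interval. Order $\Theta=J\times\R$ by $(t,h)\le(t',h')$ when $h+|t-t'|\le h'$. Its elements are \textbf{parameters}, with \textbf{time} $t$ and \textbf{height} $h$. A \textbf{vineyard module} $\V$ is a functor from $\Theta$ to finite dimensional vector spaces over a field. Its \textbf{width} is $\sup_q\dim\V(q)$.

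For $q=(t,h)$ write $q^\pm=(t,h\pm\eps)$. Modules $\V$ and $\W$ are \textbf{$\eps$-interleaved} if there are natural maps $\varphi:\V(q^-)\to\W(q)$ and $\psi:\W(q)\to\V(q^+)$ whose compositions, in both orders, are transition maps.
\end{definition}

Every vineyard module is a direct sum of indecomposables in an essentially unique way \cite{BC}. A summand of dimension $k$ at $(t,h)$ contains at least $k$ bars at time $t$.

Points of $\Z^2$ are called \textbf{sites}. Two sites are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. This is the triangular lattice, and it gives the usual Freudenthal triangulation $\Sigma_n$ of the pixel grid $[-n,n]^2$.

\begin{definition}
Suppose each site $v$ carries a $1$-Lipschitz \textbf{path} $f_v:J\to\R$. For $q=(t,h)$, the site is \textbf{$q$-open} if $f_v(t)\le h$, and \textbf{$q$-closed} otherwise. A \textbf{$q$-cluster} is a connected component of the $q$-open sites. Let $\V^p_n(q)$ be the degree $p$ homology of the subcomplex of $\Sigma_n$ spanned by the $q$-open sites.
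\end{definition}

Inclusions make $\V_n^p$ a vineyard module, of width $O(n^2)$.

\begin{assumption}\label{ass}
The paths $f_v$ are independent copies of a random path $f$, and $f(t)$ has no atoms for any $t$. Let $M_t$ be the event that $f(t)$ is at most its median. There are $t,t'\in J$ with $\Prob(M_t\triangle M_{t'})>0$.
\end{assumption}

Some movement has to be assumed. If $f_v(t)=X_v+g(t)$ with $g$ deterministic, then all summands have width one.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there are $\eps,c>0$ such that the following holds with probability tending to one as $n\to\infty$. For $p\in\{0,1\}$ and every field, every vineyard module that is $\eps$-interleaved with $\V^p_n$ has an indecomposable summand of width at least $cn^2$.
\end{theorem}

\begin{corollary}\label{cor:two}
Give the sites independent copies of a pair $(X,Y)$ with atomless marginals. Suppose that, with positive probability, $X$ and $Y$ lie on opposite sides of their medians. Then the conclusion of Theorem \ref{thm:main} holds for the $2$-parameter persistent homology of the subcomplexes spanned by $\{v:X_v\le x,\ Y_v\le y\}$.
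\end{corollary}
\begin{proof}
Take $J=\R$ and $f(t)=\max(X-t,Y+t)$. The map $(t,h)\mapsto(h+t,h-t)$ identifies $\Theta$ with the product poset $\R^2$. It also identifies the two filtrations and the two notions of interleaving. As $t\to\infty$ the event $M_t$ converges in measure to the event that $Y$ is below its median. As $t\to-\infty$ it converges to the same event for $X$. So Assumption \ref{ass} holds.
\end{proof}

The space $\V^0_n(q)$ has the $q$-clusters of $\Sigma_n$ as a basis. Degree one has a similar description.

\begin{lemma}\label{lem:dual}
The pointwise dual of $\V_n^1$, reindexed by $(t,h)\mapsto(t,-h)$, has as its basis at $(t,h)$ the components of $\{v\in\Sigma_n:-f_v(t)<h\}$ that avoid the boundary. A transition map sends a component to the component containing it, or to zero if the latter meets the boundary.
\end{lemma}

Duality preserves interleavings, widths and indecomposability, and $-f$ also satisfies Assumption \ref{ass}. So from now on $\V$ denotes either $\V^0_n$ or its variant with strict inequalities and with boundary clusters set to zero. The argument does not distinguish between them.

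\section{Matrix entries of endomorphisms}\label{sec:entries}

Fix a module $\W$ with an $\eps$-interleaving $(\varphi,\psi)$, and a finite list of parameters to be specified later. All parameters in this section belong to the list.

\begin{definition}
A site $v$ is \textbf{clear} if $|f_v(t)-h|>\eps$ for every $(t,h)$ in the list. A cluster is \textbf{clear} if its sites and their neighbours are clear and lie in the interior of $\Sigma_n$.

Let $C$ be a clear $q$-cluster, $w\in\Sigma_n$ a clear $q$-open site, and $e$ an endomorphism of $\W$. The \textbf{entry} $e_q(C,w)$ is the coefficient of $C$ in $\psi\,e\,\varphi[w]\in\V(q^+)$. Here $[w]\in\V(q^-)$ is the class of $w$.
\end{definition}

\begin{lemma}\label{lem:rules}
Entries satisfy the following rules.
\begin{enumerate}
\item If $w,w'$ are joined in $\Sigma_n$ by a $q$-open path of clear sites, then $e_q(C,w)=e_q(C,w')$.
\item If $z\le q$ and $w$ is $z$-open, then $e_q(C,w)=\sum_De_z(D,w)$, summed over the $z$-clusters $D\subset C$.
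\item If $w\in C$ then $\mathrm{id}_q(C,w)=1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rank}
Let $\{w_1\},\dots,\{w_k\}$ be distinct clear $z$-clusters. Suppose that the matrix $\big(e_z(\{w_i\},w_j)\big)_{i,j}$ is a multiple of the identity for every endomorphism $e$ of $\W$. Then $\W$ has an indecomposable summand of width at least $k$.
\end{proposition}
\begin{proof}
The projections onto the summands of a decomposition of $\W$ add up to the identity, and only finitely many are non-zero at $z$. By rule (3), one projection $e$ has a non-zero matrix. This matrix has rank $k$ and factors through $e:\W(z)\to\W(z)$. So the corresponding summand has dimension at least $k$ at $z$.
\end{proof}

\section{Near-critical pairs}\label{sec:near}

We measure distances and diameters in the maximum norm, and write $\Lambda_r(v)$ for the box of radius $r$ about $v$. Lengths are rounded to integers without comment. From now on clusters are taken in all of $\Z^2$. Constants $c,C>0$ may change from line to line.

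\begin{definition}
Given parameters $A$ and $B$, call a site \textbf{$O$-open} if it is open at both and \textbf{$U$-open} if it is open at one or both. Fix $\kappa\ge1$. We call $(A,B)$ a \textbf{near-critical pair} with gap $\delta>0$ if
\[
\tfrac12-\kappa\delta\le\Prob(O\text{-open})\le\Prob(A\text{-open}),\ \Prob(B\text{-open})\le\tfrac12-\delta,
\qquad \tfrac12+\delta\le\Prob(U\text{-open})\le\tfrac12+\kappa\delta .
\]
\end{definition}

An \textbf{arm} from $v$ to distance $r$ is a path in $\Lambda_r(v)\setminus\{v\}$ from a neighbour of $v$ to a site at distance $r$. At the critical density $1/2$, let $\alpha_1(r,r')$ be the probability of an open crossing of the annulus $\Lambda_{r'}\setminus\Lambda_r$. Let $\alpha_4(r,r')$ be the probability of four disjoint crossings that are alternately open and closed. Set $\alpha_j(r)=\alpha_j(0,r)$, and $\alpha_j(r,r')=1$ when $r'\le r$. Let $L$ be Kesten's characteristic length at density $1/2+\kappa\delta$.

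Besides the FKG and BK inequalities we use the following published facts. Their constants may depend on $\kappa$, but not on $\delta$.

\begin{enumerate}
\item[(F1)] For $j\in\{1,4\}$ and $r\le r'\le r''$ we have $\alpha_j(r,r'')\asymp\alpha_j(r,r')\alpha_j(r',r'')$. As $r'/r\to\infty$, we have $\alpha_1(r,r')=(r/r')^{5/48+o(1)}$ and $\alpha_4(r,r')=(r/r')^{5/4+o(1)}$ \cite{LSW,SW,No}. In particular $\alpha_1(r,r')\ge c(r/r')^{1/8}$ and $\alpha_4(r,r')\ge c(r/r')^{3/2}$ for $1\le r\le r'$.
\item[(F2)] We have $\delta L^2\alpha_4(L)\asymp1$, so $\delta=L^{-3/4+o(1)}$. At densities within $\kappa\delta$ of $1/2$ and scales at most $L$, open and closed crossings of rectangles of a fixed shape have probabilities bounded below. In the same range, open annulus crossings have probabilities comparable to $\alpha_1$ \cite{Ke,No}.
\item[(F3)] At densities at least $1/2+\delta$, a $kr\times r$ rectangle has a long open crossing with probability at least $1-C_ke^{-c_kr/L}$. The same holds for closed crossings at densities at most $1/2-\delta$ \cite[Section 7.4]{No}. (By (F1) and (F2) the characteristic length at $1/2+\delta$ is at most $CL$.)
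\item[(F4)] For $r'\le L$, the probability that $\Lambda_{r'}\setminus\Lambda_r$ has four disjoint crossings, alternately $U$-open and $O$-closed, is at most $C\alpha_4(r,r')$. See \cite[Section 1.3]{GPS3} and \cite[Lemma 8.4]{GPS2}.
\item[(F5)] Resample each site of a critical configuration independently with a fixed positive probability. The probability of an open arm from $0$ to distance $r$ both before and after resampling is at most $C\alpha_1(r)^2$. Here $C$ depends only on the resampling probability \cite[Section 5]{SS}.
\item[(F6)] At a fixed density $p>1/2$, the origin is in an infinite cluster with probability $\theta(p)>0$. Its cluster is finite and reaches distance $r$ with probability at most $Ce^{-cr}$. At a fixed density $p<1/2$, its cluster size has an exponential tail \cite{Gr}.
\end{enumerate}

The first lemma says that the clusters at $A$ and $B$ overlap in a network, and that the overlaps can be taken to have diameter comparable to $L$.

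\begin{lemma}\label{lem:chain}
Let $\gamma>0$. There are $K\ge5$ and $b\in(0,1)$ such that the following holds for all small $\delta$. Put $\sigma=KL$ and $\ell=bL$. Call the points of $\sigma\Z^2$ \textbf{blocks}, with the adjacency of the triangular lattice. Call an $O$-cluster \textbf{large} for $x$ if it meets $\Lambda_{3\sigma}(x)$ and has diameter at least $\ell$.

Then there is an event that $x$ is \textbf{linked}, of probability at least $1-2\gamma$, and a choice of large cluster $D(x)$ for linked $x$. Both are translation invariant functions of the paths in $\Lambda_{4\sigma}(x)$, and they have these properties.
\begin{enumerate}
\item If $x$ is linked, every $A$-cluster or $B$-cluster that meets $\Lambda_{3\sigma}(x)$ lies in $\Lambda_{4\sigma}(x)$.
\item If $x,x'$ are adjacent and linked, there is a sequence of distinct $O$-clusters from $D(x)$ to $D(x')$, all large for $x$. Consecutive terms lie in a common $A$-cluster or a common $B$-cluster.
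\end{enumerate}
\end{lemma}

The second lemma says that the overlaps contain a fair share of the sites of any local type. Put $R=(\log L)^2$. Let $E$ be an event that depends only on the paths in $\Lambda_R(0)$ and implies that $0$ is $O$-open. Write $E_v$ for its translate to $v$, and set
\[
\beta(E)=\Prob(E\text{ occurs and $0$ has an $O$-open arm to distance }2R),\qquad m(E)=L^2\beta(E)\,\alpha_1(R,L).
\]

\begin{lemma}\label{lem:volume}
Given $K$, $b$ and $\gamma$, there is $\rho>0$ such that the following holds for all small $\delta$ and all $E$ with $\beta(E)\ge1/R$. With probability at least $1-\gamma$, every large cluster of a given block contains at least $\rho\,m(E)$ sites $v$ at which $E_v$ occurs.
\end{lemma}

It is important that $\rho$ does not depend on $E$.

\section{Labels}\label{sec:labels}

We now put labels on a sparse set of sites. A label records that the site is very low at one time, and that it is connected far away at another.

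\begin{lemma}\label{lem:labels}
Under Assumption \ref{ass} there is a sequence of near-critical pairs $(A,B)$, with $\kappa=5$ and $\delta\to0$, that has the following property. Fix $N\ge2$ and $\lambda\in(0,1]$. There are parameters $z_*,q_1,\dots,q_N$ independent of $\delta$, and for small $\delta$ there are parameters $z_0,\dots,z_N$, satisfying {\rm(L1)--(L3)} below.

Let $E^0$ be the event that $0$ is $z_*$-open. For $i\ge1$ let $E^i$ be the event that in addition $0$ has a $q_i$-open arm to distance $R$. Write $\beta_i=\beta(E^i)$ and $m_i=m(E^i)$.
\begin{enumerate}
\item[(L1)] $z_0\le z_i\le z_*\le A,B,q_j$ for all $i,j$. Also $\Prob(z_*\text{-open})=1/4$ and $\Prob(q_j\text{-open})>1/2$.
\item[(L2)] $\beta_i\ge1/R$ and $\Prob(z_i\text{-open})=\lambda/m_i$ for $0\le i\le N$.
\item[(L3)] $\Prob(z_i\text{-open, and $z_j$-open for some }1\le j<i)\le\lambda/(Nm_i)$ for $1\le i\le N$.
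\end{enumerate}
\end{lemma}

The finite list of Section \ref{sec:entries} consists of $A$, $B$, the $z_i$ and the $q_i$. We take $\lambda=\mu/N$, where $\mu$ is a constant. We also introduce a large integer $s$ and put $\eta=s^{-24}$. Both $\mu$ and $s$ will be chosen before $N$.

\begin{definition}
A site $v$ has \textbf{label} $i\in\{0,\dots,N\}$ if it is $z_i$-open and $E^i_v$ occurs. It is \textbf{prominent} if it has a $U$-open arm to distance $\eta L$.
\end{definition}

\begin{lemma}\label{lem:site}
For small $\delta$ and $2R\le r\le L$, and with $C$ depending only on $\kappa$,
\begin{align*}
\Prob(E^i_v\text{ occurs and $v$ has a $U$-open arm to distance }r)&\le Cm_iL^{-2}(L/r)^{1/8},\\
\Prob(v\text{ has label $i$ and a $U$-open arm to distance }r)&\le C\lambda L^{-2}(L/r)^{1/8}.
\end{align*}
\end{lemma}

\begin{definition}
A box $\Lambda_r(y)$ is \textbf{tidy} if the following hold.
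\begin{enumerate}
\item[(T1)] No two distinct sites of $\Lambda_{r+\sigma}(y)$, each open at one of the $z_i$, are within distance $9R$.
\item[(T2)] No prominent site of $\Lambda_r(y)$ has label $0$ or two labels. No two prominent sites of $\Lambda_r(y)$ share a label.
\item[(T3)] Each site of $\Lambda_r(y)$ with a label $i\ge1$ is joined to a $z_0$-open site by a $q_i$-open path in $\Lambda_{r+\sigma}(y)$.
\item[(T4)] All sites of $\Lambda_{r+2\sigma}(y)$ are clear.
\end{enumerate}
An $A$-cluster or $B$-cluster is \textbf{tame} if it lies in a tidy box and all its labelled sites are prominent.
\end{definition}

\begin{lemma}\label{lem:tidy}
Fix $K,\mu,s$ and the ratio $r/L$. There is $C$ such that, for every large $N$, the box $\Lambda_r(y)$ is tidy with probability at least $1-C/N$ once $\delta$ and then $\eps$ are small enough.
\end{lemma}

Whenever we discuss entries, the boxes $\Lambda_{r+2\sigma}(y)$ involved are assumed to lie in the interior of $\Sigma_n$. By (T1), a site $u$ with label $i$ in a tidy box is a $z_i$-cluster on its own. If $w$ also has label $i$, we abbreviate $e_{z_i}(\{u\},w)$ to $e(u,w)$.

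\begin{proposition}\label{prop:transfer}
Let $Z\in\{A,B\}$, let $C$ be a tame $Z$-cluster, and let $w$ be a site with label $i\ge1$ in a tidy box. If $u\in C$ has label $i$, then $e_Z(C,w)=e(u,w)$. If no site of $C$ has label $i$, then $e_Z(C,w)=0$.
\end{proposition}
\begin{proof}
By rule (2) and (T1), $e_Z(C,w)$ is the sum of $e_{z_i}(\{u\},w)$ over the $z_i$-open sites $u\in C$. At most one of them has label $i$, by (T2). We show that the other terms vanish.

Let $u\in C$ be $z_i$-open without label $i$. Its $q_i$-cluster $C'$ lies in $\Lambda_R(u)$. By (T1), $C'$ contains no other $z_i$-open site. By (T2), $u$ is not $z_0$-open. So $C'$ contains no $z_0$-open site. Let $w_0$ be a $z_0$-open site joined to $w$ as in (T3). Rules (2), (1) and (2) give, in turn,
\[
e_{z_i}(\{u\},w)=e_{q_i}(C',w)=e_{q_i}(C',w_0)=0 .\qedhere
\]
\end{proof}

\section{Good blocks and clean cells}\label{sec:blocks}

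We will move both arguments of an entry $e(u,w)$. The site $w$ walks through good blocks, and $u$ is forced to follow for as long as it stays in clean cells. Let $k_0\ge2$ be a further constant.

\begin{definition}
A block $x$ is \textbf{good} if it is linked, the box $\Lambda_{4\sigma}(x)$ is tidy, and $x$ has at most $k_0$ large clusters, each containing a site with a label in $\{1,\dots,N\}$. The \textbf{anchor} $w(x)$ of a good block is the lexicographically first labelled site of $D(x)$. We denote its label by $\iota(x)$.
\end{definition}

We take $s$ so large that $\eta L\le\ell/2$. Then every site of an $A$-cluster or $B$-cluster that contains a large cluster is prominent. In particular $\iota(x)$ is well defined. Goodness and $\iota(x)$ depend only on the paths in $\Lambda_{6\sigma}(x)$.

\begin{definition}
Put $H=k_0s\sigma$. Tile the plane by \textbf{cells}, which are squares of side $H$ centred at the points of $H\Z^2$. Cells that share a side or a corner are neighbours. Write $\Lambda_r(Q)$ for the box about the centre of $Q$. A cell $Q$ is \textbf{clean} if $\Lambda_{2H}(Q)$ is tidy and the following hold.
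\begin{enumerate}
\item[(C1)] Every $A$-cluster or $B$-cluster that meets $\Lambda_{2H}(Q)$ has diameter at most $s\sigma$.
\item[(C2)] No two distinct labelled sites of $\Lambda_{2H}(Q)$ within distance $\eta L$ lie in a common $A$-cluster or $B$-cluster.
\item[(C3)] $\Lambda_{2H}(Q)$ contains at most $s^{10}$ prominent labelled sites.
\end{enumerate}
Let $\Lab(Q)$ be the set of labels of the prominent sites in $\Lambda_{2H}(Q)$.
\end{definition}

Cleanliness and $\Lab(Q)$ depend only on the paths in $\Lambda_{3H}(Q)$. If $Q$ is clean then $|\Lab(Q)|\le s^{10}$.

\begin{lemma}\label{lem:good}
There are $k_0,\mu,C_1$, depending only on $\gamma$ and $\kappa$, with the following property. For every large $s$, if $N$ is large enough, then $\delta$ small enough, and then $\eps$ small enough, we have
\[
\Prob(x\text{ is not good})\le6\gamma,\qquad
\Prob(Q\text{ is not clean})\le C_1s^{-40},\qquad
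\Prob(x\text{ is good and }\iota(x)=i)\le C_1/N .
\]
\end{lemma}

\begin{proposition}\label{prop:step}
Let $x,x'$ be adjacent good blocks and $e$ an endomorphism of $\W$.
\begin{enumerate}
\item $e(w(x),w(x))=e(w(x'),w(x'))$.
\item Let $u$ be a prominent site with label $\iota(x)$ in a clean cell $Q$, and suppose $e(u,w(x))\ne0$. Then there is a prominent site $u'$ with label $\iota(x')$ such that $|u-u'|\le H$ and $e(u',w(x'))\neq0$. In particular $\iota(x')\in\Lab(Q)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose labelled sites in the clusters of Lemma \ref{lem:chain}(2). This gives a sequence $w(x)=w^0,w^1,\dots,w^k=w(x')$ in $\Lambda_{4\sigma}(x)$ with $k\le k_0$. The sites $w^j$ and $w^{j+1}$ lie in a common $Z$-cluster $C_j$, for some $Z\in\{A,B\}$ depending on $j$, and $C_j$ is tame. Proposition \ref{prop:transfer} and rule (1) give
\[
e(w^j,w^j)=e_Z(C_j,w^j)=e_Z(C_j,w^{j+1})=e(w^{j+1},w^{j+1}).
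\]
This proves (1).

For (2), put $u^0=u$. Suppose that $u^j$ is prominent, has the label of $w^j$, is within distance $js\sigma$ of $u$, and satisfies $e(u^j,w^j)\ne0$. Let $C$ be its $Z$-cluster, for the same $Z$ as above. By (C1), $C$ lies in $\Lambda_{2H}(Q)$. By (C2), its other labelled sites are farther than $\eta L$ from $u^j$, so they are prominent. Hence $C$ is tame, and
\[
e_Z(C,w^{j+1})=e_Z(C,w^j)=e(u^j,w^j)\ne0 .
\]
By Proposition \ref{prop:transfer}, $C$ contains a site $u^{j+1}$ with the label of $w^{j+1}$ and with $e(u^{j+1},w^{j+1})\neq0$. Take $u'=u^k$.
\end{proof}

\section{The giant summand}\label{sec:giant}

Part (1) of Proposition \ref{prop:step} controls diagonal entries. To make the other entries vanish, we show that the copying in part (2) can neither continue for long nor be stopped.

\begin{definition}
A \textbf{pattern} of size $r$ at a block $x$ consists of
\begin{itemize}
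\item a connected set $\mathcal S\ni x$ of $r$ blocks, together with a spanning tree,
\item a map $Q$ from $\mathcal S$ to cells that sends the two ends of each tree edge to equal or neighbouring cells, and
\item a subset $I\subset\mathcal S$.
\end{itemize}
Let $x,y$ be blocks with $|x-y|\ge100H$, and put $r(x,y)=\lfloor|x-y|/(10H)\rfloor$. We say that $x$ \textbf{matches} $y$ if there is a pattern of size $r=r(x,y)$ at $x$ such that $Q(x)$ meets $\Lambda_{4\sigma}(y)$, $|I|\ge r/2$, and each $x'\in I$ is good with $Q(x')$ clean and $\iota(x')\in\Lab(Q(x'))$.
\end{definition}

\begin{definition}
Fix a distance $d_0\ge100H$. A block $x$ is \textbf{typical} if the following hold for all $r\ge1$.
\begin{enumerate}
\item[(X1)] Every connected set of $r$ blocks containing $x$ has at most $r/16$ blocks that are not good.
\item[(X2)] There is no pattern of size $r$ at $x$ such that $I$ consists of at least $r/16$ good blocks, $|Q(I)|\le8s^{-12}r$, and $\iota$ takes at most $s^{10}$ values on each fibre of $Q|_I$.
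\item[(X3)] Every connected set of $r$ cells that meets $\Lambda_{4\sigma}(x)$ has at most $s^{-12}r$ cells that are not clean.
\item[(X4)] $x$ matches no block $y$ with $|x-y|\ge d_0$.
\end{enumerate}
\end{definition}

Taking $r=1$ shows that a typical block is good and that its anchor lies in a clean cell.

\begin{lemma}\label{lem:typical}
The constants can be chosen, in the order $\gamma$; $K,b,k_0,\mu$; $s$; $N$; $\delta$; $\eps$; $d_0$, so that the following holds with probability tending to one as $n\to\infty$. Among the blocks in $[-n/2,n/2]^2$, at least $90\%$ are typical, and at least $75\%$ lie in one connected set of good blocks within that square.
\end{lemma}

\begin{proposition}\label{prop:zero}
Let $n$ be large. Let $x,y\in[-n/2,n/2]^2$ be typical blocks with $|x-y|\ge d_0$ and $\iota(x)=\iota(y)$. Then $e(w(y),w(x))=0$ for every endomorphism $e$ of $\W$.
\end{proposition}
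\begin{proof}
Suppose not. We explore blocks starting from $x$. Call all blocks in rows below $x$ \emph{forbidden}. Declare $x$ examined and \emph{accepted}, and put $u(x)=w(y)$.

At each step, choose an unexamined block $x'$ that is not forbidden, is adjacent to an accepted block, and is adjacent to a rejected or forbidden block. Call one accepted neighbour its parent, and examine $x'$ as follows.
\begin{itemize}
\item If $x'$ is not good, it is \emph{rejected}.
\item Otherwise apply Proposition \ref{prop:step}(2) to the parent and its site $u$. This gives a site $u(x')$ with $e(u(x'),w(x'))\ne0$. Accept $x'$ if $u(x')$ lies in a clean cell, and reject it otherwise.
\end{itemize}
Let $Q(x')$ be the cell containing the site $u$ of the parent, and let $Q(x)$ be the cell containing $w(y)$. The examined set $\mathcal S$, the parent tree and the map $Q$ are as in a pattern. Every $Q(x')$ is clean, and $\iota(x')\in\Lab(Q(x'))$ for every good $x'\in\mathcal S$.

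We stop when no block can be chosen or when $|\mathcal S|=r(x,y)$. Until then, everything used lies within distance $n/10+O(H)$ of $x$ or $y$, and so lies inside $\Sigma_n$. If $|\mathcal S|$ reaches $r(x,y)$, then by (X1) at least half its blocks are good. So $x$ matches $y$, contrary to (X4).

Hence the exploration stops, with $|\mathcal S|=r$ say, because no block can be chosen. Consider the exterior boundary of the accepted set. It consists of the blocks adjacent to that set that lie in the unbounded component of its complement. In the triangular lattice this boundary is connected, and it contains the forbidden block directly below $x$. Since no block can be chosen, any boundary block adjacent to a rejected or forbidden block is itself rejected or forbidden. So the whole boundary is rejected or forbidden.

It follows that every column containing an accepted block contains a rejected block, directly above its highest accepted one. Each accepted block lies in the row of $x$ or is adjacent to a rejected block. So there are at most seven times as many accepted blocks as rejected ones, and at least $r/8$ blocks are rejected. By (X1), the set $I$ of good rejected blocks has at least $r/16$ elements.

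The cells containing the sites $u(x')$ form a connected set of at most $r$ cells, which meets $\Lambda_{4\sigma}(y)$. By (X3) at $y$, at most $s^{-12}r$ of them are not clean. For $x'\in I$, the cell $Q(x')$ is a neighbour of one of these. Therefore $|Q(I)|\le8s^{-12}r$. On each fibre of $Q|_I$, the labels $\iota$ lie in the set $\Lab$ of one clean cell, which has at most $s^{10}$ elements. This contradicts (X2) at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on the event of Lemma \ref{lem:typical}, which depends on neither the field nor $\W$. The connected set of good blocks contains at least $c'n^2$ typical blocks. Among them choose $cn^2$ blocks that are at mutual distance at least $d_0$ and have the same label $i$. The constants $c',c>0$ do not depend on $n$.

Let $e$ be an endomorphism of $\W$, and consider its matrix of entries on the anchors of these blocks. The diagonal is constant by Proposition \ref{prop:step}(1). The other entries vanish by Proposition \ref{prop:zero}. Now apply Proposition \ref{prop:rank} with $z=z_i$. Degree one follows from Lemma \ref{lem:dual}.
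\end{proof}

\section{The straight-line homotopy}\label{sec:line}

Let $f_v(t)=(1-t)X_v+tY_v$ on $J=[0,T]$, where $T\le1$ and all the $X_v,Y_v$ are independent and uniform on $[0,1]$. Let $\V_{n,T,a}$ be obtained from $\V^0_n$ by replacing the vector spaces above height $1/2-aT$ by zero.

\begin{theorem}\label{thm:threshold}
For every real $a\ne1/8$ there is $T_0>0$ such that the following holds for each $T\in(0,T_0)$. There are $C,c,\eps>0$ such that, with probability tending to one,
\begin{enumerate}
\item if $a>1/8$, every indecomposable summand of $\V_{n,T,a}$ has width at most $C\log n$;
\item if $a<1/8$, every module $\eps$-interleaved with $\V_{n,T,a}$ has an indecomposable summand of width at least $cn^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A=(0,h)$ and $B=(T,h)$ with $h=1/2-a'T$. For small $T$, integration gives
\begin{gather*}
\Prob(A\text{-open})=\tfrac12-a'T,\qquad \Prob(B\text{-open})=\tfrac12-\frac{a'T}{1-T},\\
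\Prob(U\text{-open})=h+\frac{Th^2}{2(1-T)}=\tfrac12+\big(\tfrac18-a'\big)T+O(T^2).
\end{gather*}

For (1) take $a'=a$, so that the $U$-open sites are subcritical. By linearity in $t$, any site that is open at a parameter of height at most $h$ is $U$-open. So the module is a direct sum over the $U$-clusters of $\Sigma_n$. By (F6) these all have at most $C\log n$ sites, with probability tending to one. Uniqueness of the decomposition gives (1).

For (2) choose $a'$ with $\max(a,0)<a'<1/8$, and require $\eps<(a'-a)T$. The truncation then does not affect the entries at parameters of height at most $h$. The pair $(A,B)$ is near-critical with gap $\delta=\frac12\min(a',\frac18-a')T$ and with $\kappa$ depending only on $a'$.

We need labels that use only low parameters. Put $z_*=(0,1/4)$. For all $i$ let $E^i$ be the event that $0$ is $z_*$-open, and let $m$ be the common value of the $m_i$. By (F1) and (F2) we have $\beta_i\ge1/R$ and $m\asymp L^2\alpha_1(L)$, so $mT\to\infty$ as $T\to0$. For $1\le i\le N$ put
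\[
x_i=2\lambda(2N)^i/m,\qquad y_i=(2N)^{-i},\qquad z_i=\Big(\frac{x_i}{x_i+y_i},\ \frac{x_iy_i}{x_i+y_i}\Big).
\]
For small $T$ the time of $z_i$ lies in $[0,T]$, and $z_i\le z_*\le A,B$. A site is $z_i$-open exactly when $X/x_i+Y/y_i\le1$. This triangle has area $\lambda/m$. Its intersection with the earlier triangles lies in $[0,x_{i-1}]\times[0,y_i]$, which has area $\lambda/(Nm)$. So (L1)--(L3) hold with $z_0$ and the $q_i$ omitted.

The parameters $z_0$ and $q_i$, the label $0$ and condition (T3) served only to treat $z_i$-open sites without label $i$ in Proposition \ref{prop:transfer}. Now there are no such sites. With these items deleted, the proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

\section{Future work}

Our proof leaves several questions about the giant summand open.
\begin{itemize}
\item Is it unique, and does its width divided by $n^2$ converge?
\item How large can $\eps$ be? The constants obtained here are extremely small, and we do not know at what image size the effect becomes visible.
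\end{itemize}
There are also other models to consider.
\begin{itemize}
\item Does Theorem \ref{thm:main} hold on grids of dimension three or more? The missing ingredients are the near-critical estimates of Section \ref{sec:near}.
\item Does it hold for the dynamic point clouds proposed in \cite{Tu}, or for the degree-Rips and multicover bifiltrations?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AK} \'A.~J. Alonso and M. Kerber, Decomposition of zero-dimensional persistence modules via rooted subsets, arXiv:2303.06118.
\bibitem{AKS} \'A.~J. Alonso, M. Kerber and P. Skraba, Probabilistic analysis of multiparameter persistence decompositions into intervals, arXiv:2403.11939.
\bibitem{BS} U. Bauer and L. Scoccola, Multi-parameter persistence modules are generically indecomposable, \emph{Int. Math. Res. Not.} (2025), rnaf034.
\bibitem{Bj} H.~B. Bjerkevik, Stabilizing decomposition of multiparameter persistence modules, \emph{Found. Comput. Math.} (2025), arXiv:2305.15550.
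\bibitem{BC} M.~B. Botnan and W. Crawley-Boevey, Decomposition of persistence modules, \emph{Proc. Amer. Math. Soc.} 148 (2020).
\bibitem{BE} M. Buchet and E.~G. Escolar, Realizations of indecomposable persistence modules of arbitrarily large dimension, arXiv:1803.05722.
\bibitem{CEM} D. Cohen-Steiner, H. Edelsbrunner and D. Morozov, Vines and vineyards by updating persistence in linear time, \emph{Proc. SoCG} (2006).
\bibitem{CGGK} J.~T. Cox, A. Gandolfi, P.~S. Griffin and H. Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{CB} W. Crawley-Boevey, Maps between representations of zero-relation algebras, \emph{J. Algebra} 126 (1989).
\bibitem{DP} J.-D. Deuschel and A. Pisztora, Surface order large deviations for high-density percolation, \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{DJK} T.~K. Dey, J. Jendrysiak and M. Kerber, Decomposing multiparameter persistence modules, arXiv:2504.08119.
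\bibitem{GPS2} C. Garban, G. Pete and O. Schramm, The scaling limits of near-critical and dynamical percolation, \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem{GPS3} C. Garban, G. Pete and O. Schramm, The scaling limits of the minimal spanning tree and invasion percolation in the plane, \emph{Ann. Probab.} 46 (2018), arXiv:1309.0269.
\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.
\bibitem{Ja} A.~A. J\'arai, Incipient infinite percolation clusters in 2D, \emph{Ann. Probab.} 31 (2003).
\bibitem{Ke} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987).
\bibitem{LSW} G.~F. Lawler, O. Schramm and W. Werner, One-arm exponent for critical 2D percolation, \emph{Electron. J. Probab.} 7 (2002).
\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997).
\bibitem{No} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008).
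\bibitem{SS} O. Schramm and J.~E. Steif, Quantitative noise sensitivity and exceptional times for percolation, \emph{Ann. of Math.} 171 (2010).
\bibitem{SW} S. Smirnov and W. Werner, Critical exponents for two-dimensional percolation, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Tu} K. Turner, Representing vineyard modules, arXiv:2307.06020.
\end{thebibliography}

\appendix

\section{Duality and entries}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $X$ be the subcomplex spanned by the open sites. Since $\Sigma_n$ is contractible, $H_1(X)\cong H_2(\Sigma_n,X)$ naturally in $X$. Orient the triangles coherently. A relative $2$-cycle is a function on the triangles that have a closed vertex. It must agree across each interior edge with a closed endpoint, and vanish next to each boundary edge with a closed endpoint.

Such a function is the same as a function on the closed sites that is constant on components and zero on the components meeting the boundary. Enlarging $X$ restricts these functions. Dualising gives the statement.
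\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
A clear $q$-cluster is also a cluster at $q^-$ and at $q^+$, with either strict or weak inequalities. So entries are well defined. The path in (1) is $q^-$-open, so $[w]=[w']$.

For (2), the maps $\varphi$, $e$ and $\psi$ commute with transition maps. The coefficient of $C$ at $q^+$ pulls back to the sum of the coefficients of the $z^+$-clusters in $C$. These are the $z$-clusters in $C$, because the sites of $C$ are clear.

Rule (3) holds because $\psi\varphi$ is a transition map.
\end{proof}

\section{Near-critical estimates}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Call a site \emph{mixed} if it is $U$-open but not $O$-open. This has probability at most $2\kappa\delta$. For $a\in(0,1]$, call a mixed site \emph{$a$-important} if it has four disjoint arms to distance $aL$, alternately $U$-open and $O$-closed.

\emph{Important sites are far apart.} Consider two sites at distance $d$, where $1\le d\le aL/10$. Use their own states, the two punctured boxes of radius $d/3$ about them, and the annulus from radius $2d$ to $aL$ about one of them. These are independent. By (F4) and (F1), both sites are $a$-important with probability at most
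\[
C\delta^2\alpha_4(d/3)^2\alpha_4(2d,aL)\le C_a\delta^2\alpha_4(d)\alpha_4(L)\le C_a\delta^2\alpha_4(L)^2(L/d)^{3/2}.
\]
Sum over pairs in $\Lambda_{3\sigma}(x)$ with $d\le a'L$, and use (F2). For $a'\le a/10$, the probability of two distinct $a$-important sites in this box within distance $a'L$ is at most $C_{a,K}\sqrt{a'}$.

\emph{The event.} By (F3) we can choose $K\ge5$ so that, with probability at least $1-\gamma$, the following circuits surround $x$. There is a $U$-open circuit $\Gamma_x$ in $\Lambda_{3\sigma/2}(x)\setminus\Lambda_\sigma(x)$. There are also an $A$-closed and a $B$-closed circuit in $\Lambda_{4\sigma}(x)\setminus\Lambda_{3\sigma}(x)$.

Next choose $a_1\le1/10$ and then $a_2\le a_1/40$ so that, with probability at least $1-\gamma$, the following hold in $\Lambda_{3\sigma}(x)$. The $1$-important sites are more than $a_1L$ apart, and the $(a_1/4)$-important sites are more than $a_2L$ apart. Call $x$ linked if all of this happens, and put $b=a_2/2$. The closed circuits give (1).

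\emph{Minimal connections.} Suppose a set $S$ of mixed sites is minimal such that $S$, together with the $O$-open sites, connects two given connected sets. Let $v\in S$ lie in neither set, and suppose both sets reach distance $aL$ from $v$. Removing $v$ leaves two distinct clusters adjacent to $v$, each reaching distance $aL$. By planar duality they are separated by two closed arms. So $v$ is $a$-important.

\emph{Choice of $D(x)$.} Take sites $y,y'\in\Gamma_x$ with $|y-y'|\ge10L$. Take a minimal set $S$ of mixed sites of $\Gamma_x$ that connects them in the above sense, and a resulting self-avoiding path. This path has a subpath of diameter at least $7L$ outside $\Lambda_L(y)\cup\Lambda_L(y')$. The mixed sites on the subpath are $1$-important, so they are more than $a_1L$ apart. Hence it contains an $O$-open piece of diameter at least $a_1L/2$. Let $D(x)$ be the $O$-cluster of this piece, with all choices made by a fixed rule. It contains or is adjacent to a site of $\Gamma_x$, so it is large for $x$ and for each adjacent block.

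\emph{Proof of (2).} The circuits $\Gamma_x$ and $\Gamma_{x'}$ have overlapping interiors and neither can enclose the other, so they meet. Thus $D(x)$ and $D(x')$ are connected by the $O$-open sites together with the mixed sites of $\Gamma_x\cup\Gamma_{x'}\subset\Lambda_{5\sigma/2}(x)$. Take a minimal set of these mixed sites and a resulting self-avoiding path.

Its mixed sites are $(a_1/4)$-important, so they are more than $a_2L$ apart. The $O$-open pieces between them therefore lie in clusters that are large for $x$. Consecutive clusters are adjacent to a common mixed site, which is $A$-open or $B$-open. Deleting repetitions gives the required sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volume}]
In this proof open means $O$-open, and $\beta=\beta(E)$.

\emph{One trial.} Let $r\le L/4$ be a fixed multiple of $L$, and let $S\subset\Lambda_r(y)$ be a square of side $r/2$. Let $Y$ count the sites $v\in S$ at which $E_v$ occurs and which are joined, within $\Lambda_{3r}(y)$, to an open circuit of $\Lambda_{3r}(y)\setminus\Lambda_{2r}(y)$ surrounding $y$. Put $\nu=r^2\beta\alpha_1(R,r)$.

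Condition on the paths in $\Lambda_R(v)$, and apply the FKG inequality to the remaining sites. We combine the arm from $v$ to distance $2R$, a circuit in $\Lambda_{2R}(v)\setminus\Lambda_R(v)$, a crossing of $\Lambda_{4r}(v)\setminus\Lambda_R(v)$, and a circuit about $y$. By (F1) and (F2) this gives $\mathbb EY\ge c\nu$.

Each counted site has an open arm to distance $r$. By independence in disjoint regions, two sites at distance $d\ge9R$ are both counted with probability at most
\[
\beta^2\alpha_1(2R,d/3)^2\alpha_1(2d,r)\le C\beta^2\alpha_1(R,r)^2(r/d)^{1/8}.
\]
These pairs contribute at most $C\nu^2$ to $\mathbb EY^2$. The closer pairs contribute at most $CR^2\nu$, which is $o(\nu^2)$ since $\beta\ge1/R$. The Paley--Zygmund inequality gives $\Prob(Y\ge c_0\nu)\ge c_0$ for small $\delta$, where $c_0>0$ depends only on $\kappa$. Note that $\nu\ge(r/L)^2m(E)$.

\emph{Many trials.} Put $k=\ell/8$. Every large cluster crosses a $4k\times k$ or $k\times4k$ rectangle with corners in $k\Z^2$ in the short direction. The number of rectangles needed is bounded in terms of $K$ and $b$. By symmetry consider one such rectangle $\Pi$, crossed from bottom to top.

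Let $\pi_1$ be its leftmost open crossing, and $\pi_{j+1}$ the leftmost open crossing strictly to the right of $\pi_j$. Every open crossing meets some $\pi_j$. By (F2) and the BK inequality, the expected number of the $\pi_j$ is bounded.

Condition on $\pi_j=\pi$. This event depends only on the sites of $\Pi$ on or to the left of $\pi$. Resample those sites to obtain a configuration with the original law. Let $M$ be a large constant and $r=k/(20M)$. Take $M$ horizontal strips of height $r$, at distance at least $9r$ from each other and from the top and bottom of $\Pi$. In each strip let $y$ be a rightmost site of $\pi$. Place $S$ at the middle height of the strip, starting $r/4$ to the right of $y$. The $R$-neighbourhood of $S$ lies to the right of $\pi$, so it was not resampled.

The $M$ trials use disjoint boxes, so they all fail with probability at most $(1-c_0)^M$. In a successful trial, every circuit surrounding $y$ in the annulus meets $\pi$. So each counted site is joined to $\pi$ by an open path in $\Lambda_{3r}(y)$. Until it first meets $\pi$, this path stays to the right of $\pi$ and uses no resampled site. Hence, in the original configuration, the cluster of $\pi$ contains at least $c_0\nu$ sites at which $E_v$ occurs.

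Sum over $j$ and over the rectangles. The failure probability is at most $C_{K,b}(1-c_0)^M$. Choose $M$ to make this at most $\gamma$, and put $\rho=c_0(r/L)^2$.
\end{proof}

\section{Construction of the labels}

\begin{proof}[Proof of Lemma \ref{lem:labels}]
Since $f$ is Lipschitz and $f(t)$ has no atoms, $\Prob(M_t\triangle M_{t'})\to0$ as $t'\to t$. By Assumption \ref{ass}, the map $t\mapsto M_t$ is not locally constant modulo null sets. So there are $t_0$ and times $t'\to t_0$ for which $3\delta:=\Prob(M_{t_0}\setminus M_{t'})$ is positive and tends to zero.

Choose $A$ at time $t_0$ and $B$ at time $t'$, each open with probability $1/2-\delta$. Then $\Prob(U\text{-open})\in[\frac12+\delta,\frac12+3\delta]$ and $\Prob(O\text{-open})\ge\frac12-5\delta$. So the pair is near-critical with $\kappa=5$.

Let $z_*=(t_0,h_*)$ and $(t_0,h^*)$ be open with probabilities $1/4$ and $1/3$. Suppose $|t-t_0|\le(h^*-h_*)/2$ and $(t,h)$ is open with probability greater than $1/3$. Then $h+|t-t_0|>h^*$, so $z_*\le(t,h)$. Fix a time $t_1$ in this range with $0<\Prob(M_{t_0}\setminus M_{t_1})\le1/8$. We take each $q_i$ at time $t_1$, open with a probability $p_i\in(1/2,3/4]$ to be chosen.

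Define $\beta_i^\circ$ like $\beta_i$, but with the critical configuration given by $M_{t_0}$ in place of the $O$-open sites. Then $|\beta_i-\beta_i^\circ|\le CR^2\delta=o(1/R)$, and $\beta_0^\circ=\alpha_1(2R)/4$. At a single site, the event $M_{t_0}$ and the event of being $q_i$-open occur together with probability at least $3/8\ge p_i/2$. So they are non-negatively correlated, and the FKG inequality applies to the pair of configurations. It gives
\[
\beta_i^\circ\ge\tfrac14\theta(p_i)\,\alpha_1(2R).
\]
With (F1), this shows that $\beta_i\ge1/R$ for small $\delta$.

For an upper bound fix $r\le R$. Let $P(p_i,r)$ be the probability that $0$ has arms to distance $r$ in both configurations. Then
\[
\beta_i^\circ\le P(p_i,r)\,\alpha_1(r,2R)\le C\,\frac{P(p_i,r)}{\alpha_1(r)}\,\alpha_1(2R).
\]
The critical configurations given by $M_{t_0}$ and $M_{t_1}$ differ by resampling with probability $4\,\Prob(M_{t_0}\setminus M_{t_1})>0$. By (F5), the limit of $P(p,r)$ as $p\downarrow1/2$ is at most $C\alpha_1(r)^2$. Take $r$ large and then $p_i$ close to $1/2$. This makes $\beta_i^\circ/\alpha_1(2R)$ as small as we wish, uniformly in $R\ge r$.

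We can therefore choose $p_1,\dots,p_N$ in turn so that $m_i\le m_{i-1}/N$ for $2\le i\le N$ and small $\delta$. Also $m_1\le m_0$, and all the $m_i$ tend to infinity. Choose $z_0\le z_1\le\dots\le z_N\le z_*$ at time $t_0$, with $z_i$ open with probability $\lambda/m_i$. Then (L1)--(L3) hold.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:site}]
The $U$-open and $O$-open sites agree in $\Lambda_{2R}(v)$, except with probability at most $CR^2\delta\le\beta_i$. By (F2) and (F1), the first probability is at most
\[
C\beta_i\,\alpha_1(2R,r)\le C\beta_i\,\alpha_1(R,L)(L/r)^{1/8}=Cm_iL^{-2}(L/r)^{1/8}.
\]
This event depends on $f_v$ only through $v$ being $z_*$-open. Given that, $v$ is $z_i$-open with probability $4\lambda/m_i$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tidy}]
We have $m_i\ge cL^{15/8}/R$. So (T1) fails with probability at most $CL^2R^2(N/\min_im_i)^2$, which tends to zero with $\delta$.

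For (T2) we use Lemma \ref{lem:site}. The expected number of prominent sites with label $0$ is at most $C\lambda$. By (L3), the expected number with two labels in $\{1,\dots,N\}$ is also at most $C\lambda$. Two sites at distance $d>9R$ are both prominent with label $i$ with probability at most
\[
C\lambda^2L^{-4}\big(L/\min(d/3,\eta L)\big)^{1/4},
\]
by independence in disjoint boxes. Summing over pairs and over $i$ gives $CN\lambda^2$. Closer pairs are excluded by (T1). Since $\lambda=\mu/N$, all three bounds are at most $C/N$.

For (T3), recall that $q_i$ is supercritical and independent of $\delta$. Each of the following has probability tending to one as $\delta\to0$.
\begin{itemize}
\item Every site of the box with label $i$ lies in an infinite $q_i$-cluster. This follows from (F6), because $L^2e^{-cR}\to0$.
\item There is a $q_i$-open circuit in $\Lambda_{r+\sigma}(y)\setminus\Lambda_r(y)$ surrounding the box, by (F3) at a fixed density.
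\item Some $z_0$-open site of the box lies in an infinite $q_i$-cluster. Indeed, by the ergodic theorem at least $cL^2$ sites of the box are $z_*$-open and lie in an infinite $q_i$-cluster. Given the states at $z_*$ and $q_i$, they are $z_0$-open independently with probability $4\lambda/m_0$. Moreover $L^2/m_0\ge1/\alpha_1(R,L)\to\infty$.
\end{itemize}
Joining the sites through the circuit gives (T3). Finally, for fixed $\delta$ the probability of (T4) tends to one as $\eps\to0$, because there are no atoms.
\end{proof}

\section{Blocks, cells and typicality}

\begin{proof}[Proof of Lemma \ref{lem:good}]
\emph{Good blocks.} Let $W_i$ be the set of $v\in\Lambda_{4\sigma}(x)$ at which $E^i_v$ occurs and which have a $U$-open arm to distance $\ell/2$. Call $i\in\{1,\dots,N\}$ \emph{full} if $|W_i|\le m_i/\rho$ and every large cluster contains at least $\rho m_i$ sites at which $E^i_v$ occurs. By Lemmas \ref{lem:volume} and \ref{lem:site} and Markov's inequality, we can choose $\rho$ depending only on $\gamma$ and $\kappa$ so that each $i$ is full with probability at least $1-\gamma$. Then at least $N/2$ indices are full with probability at least $1-2\gamma$.

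Suppose that this happens and that $x$ is linked. For a full index $i$, each large cluster contains $\rho m_i$ sites of $W_i$. So there are at most $k_0:=\lceil\rho^{-2}\rceil+1$ large clusters.

Condition on the states of all sites at $z_*$, $A$, $B$ and the $q_i$. By (L1), the paths of the $z_*$-open sites remain independent, each with the law of $f$ conditioned on being $z_*$-open. For $1\le i\le N$, consider the event that such a site is $z_i$-open but not $z_j$-open for any $1\le j<i$. These events are disjoint, and by (L3) they have conditional probabilities at least $2\lambda/m_i$. So a given large cluster contains no site with a label in $\{1,\dots,N\}$ with conditional probability at most
\[
\exp(-2\lambda\rho\cdot N/2)=e^{-\rho\mu}.
\]
Choose $\mu$ with $k_0e^{-\rho\mu}\le\gamma$. By Lemma \ref{lem:tidy}, the box is tidy with probability at least $1-\gamma$ once $N$ is large. Adding up the failure probabilities gives $6\gamma$.

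If $x$ is good and $\iota(x)=i$, then some site of $W_i$ has label $i$. By Lemma \ref{lem:site} this has probability at most $C\lambda=C\mu/N$.

\emph{Clean cells.} Here the constants do not depend on $s$ or $N$. By Lemma \ref{lem:tidy}, the box $\Lambda_{2H}(Q)$ fails to be tidy with probability at most $s^{-40}$ once $N$ is large. So we may assume (T1). By (F3), condition (C1) fails with probability at most $Cs^2e^{-cs}$.

If (C2) fails, there are two labelled sites at a distance $d\in(9R,\eta L]$ with $U$-open arms to distance $d/3$. Sum Lemma \ref{lem:site} over labels and use independence. The probability of this is at most
\[
CH^2\sum_{d\le\eta L}d\,L^{-4}(L/d)^{1/4}\le Cs^2\eta^{7/4}=Cs^{-40}.
\]

For (C3), consider eight sites whose least mutual distance is $d>9R$. In the same way, they are all prominent and labelled with probability at most $CL^{-16}\cdot L/\min(d/3,\eta L)$. So the expected number of such ordered $8$-tuples in $\Lambda_{2H}(Q)$ is at most $C(H/L)^{16}\eta^{-1}\le Cs^{40}$. If (C3) fails there are at least $cs^{80}$ of them. This has probability at most $Cs^{-40}$.
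\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
Split the blocks into the $169$ cosets of $13\sigma\Z^2$. Within one coset, goodness and the label $\iota$ are independent from block to block. Once $Q(x)$ is given, there are at most $C_0^r$ patterns of size $r$ at $x$, where $C_0$ is an absolute constant. We use $2704=16\cdot169$ and $338=2\cdot169$.

\emph{Choice of $\gamma$.} Condition (X1) fails with probability at most $\sum_{r\ge1}C_0^r(6\gamma)^{r/2704}$. This is at most $1/100$ when $\gamma$ is a small absolute constant. The good blocks form a field with an absolute range of dependence. By \cite{LSS} they dominate independent site percolation whose density tends to one as $\gamma\to0$. By \cite{DP}, at a high enough density a large square contains a connected open set with at least $75\%$ of its sites, with probability tending to one. Fix $\gamma$ small enough for both purposes. This determines $K,b,k_0,\mu$ and $C_1$.

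\emph{Choice of $s$.} Split the cells into $49$ cosets, within each of which cleanliness is independent. At most four cells meet $\Lambda_{4\sigma}(x)$. Suppose (X3) fails for a set containing such a cell $Q_0$. Then the set has $j\ge\max(1,s^{-12}r/49)$ cells from one coset that are not clean. List them as $Q_1,\dots,Q_j$ along a tour of a spanning tree starting at $Q_0$. In units of $H$,
\[
\sum_{i=1}^j|Q_i-Q_{i-1}|\le2r\le98s^{12}j .
\]
There are at most $(Cs^{24})^j$ such sequences. So (X3) fails with probability at most $4\sum_{j\ge1}(Cs^{24}\cdot C_1s^{-40})^j$. Fix $s\ge300$ large enough for Lemma \ref{lem:good} and for this sum to be at most $1/100$.

\emph{Choice of $N$.} Condition (X2) involves only the fibres of $Q$, so we may fix $Q(x)$. For a given pattern, choose a list of $s^{10}$ labels for each of the at most $8s^{-12}r$ fibres of $Q|_I$. There are at most $N^{8r/s^2}$ choices. At least $r/2704$ blocks of $I$ lie in one coset. Each of them is good, with its label in the prescribed list, with probability at most $C_1s^{10}/N$. So (X2) fails with probability at most
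\[
\sum_{r\ge1}\Big(C_0\,N^{8/s^2}\,(C_1s^{10}/N)^{1/2704}\Big)^r .
\]
Since $8/s^2<1/5408$, this is at most $1/100$ for large $N$.

Next let $r=r(x,y)$. In the definition of matching, the blocks depend on the paths within distance $(r+6)\sigma$ of $x$. The cells depend on the paths within distance $(r+5)H$ of $y$. These regions are disjoint. Conditioning on the second, we find for large $N$ that
\[
\Prob(x\text{ matches }y)\le4\,C_0^r\,(C_1s^{10}/N)^{r/338}\le4\cdot2^{-r}.
\]
Fix such an $N$, and then fix $\delta$ and $\eps$ as Lemma \ref{lem:good} requires.

\emph{Choice of $d_0$.} The last bound is summable over $y$. So (X4) fails with probability at most $1/100$ when $d_0$ is large.

Every block is now typical with probability at least $0.96$. Typicality is a function of the independent paths on $\Z^2$ that commutes with translations by $H\Z^2$. By the ergodic theorem, the proportion of typical blocks in $[-n/2,n/2]^2$ exceeds $90\%$ with probability tending to one.
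\end{proof}

\end{document}
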